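# A short proof of the period-index theorem for real surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist proved that a Brauer class on a real surface has index equal to its period if it vanishes at all real points. He also computed the index of every unramified class. We give short proofs of both theorems in full generality.

## 1. Introduction

The period of a Brauer class over a field is its order. Its index is the degree of the division algebra representing it. The period divides the index, and they have the same prime factors. For a connected smooth real variety $W$, we compute both in $\operatorname{Br}(\mathbb R(W))\supset\operatorname{Br}(W)$.

**Theorem A** ([B, Theorems 0.3 and 0.4]). *Let $W$ be a connected smooth surface over $\mathbb R$. If $\alpha\in\operatorname{Br}(W)$ vanishes at every point of $W(\mathbb R)$, then $\operatorname{ind}\alpha=\operatorname{per}\alpha$.*

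**Theorem B** ([B, Theorem 0.5]). *Let $S$ be a connected smooth projective surface over $\mathbb R$, and let $\alpha\in\operatorname{Br}(S)$ have period $n$. Let $\Theta$ be the open and closed subset of $S(\mathbb R)$ where $\alpha$ is nonzero. If $n$ is odd, or if $\frac n2\alpha$ has a lift $\xi\in H^2_{\text{ét}}(S,\mathbb Z/2)$ with $\xi_1|_\Theta=0$, then $\operatorname{ind}\alpha=n$. Otherwise $\operatorname{ind}\alpha=2n$.*

The class $\xi_1\in H^1(S(\mathbb R),\mathbb Z/2)$ is defined in §2. Theorem A implies that $\mathbb R(W)$ has $u$-invariant $4$ [B, §6.4]. That deduction is unchanged and is not repeated here.

### Previous work

De Jong [dJ] proved that period equals index on complex surfaces. Benoist's proof of Theorems A and B occupies §§3–7 of [B].

Beraldo [Be] recently proved, by a very short minimization argument, that nonreal function fields of transcendence degree $d$ over $\mathbb R$ are $C_d$. By known reductions [B, §0.5], this gives the case $W(\mathbb R)=\varnothing$ of Theorem A, and for that case it is simpler than what follows. His argument needs a nontrivial identity $\sum q_\nu^2=0$ in the function field. It therefore does not apply when $W$ has a real point, for example to $\mathbb R(x,y)$. Wu's approximation theorem over real curves [Wu] also recovers some applications of [B].

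I know of no proof of the full Theorem A, or of Theorem B, other than Benoist's.

### What is new

The new contribution is the proof. I keep Benoist's plan: deform a double cover until an integral lift of the Brauer class becomes algebraic. The deformation principle goes back to Green [CHM, §5]. The induction on the period, the Bertini argument in §5, and the idea of making the branch equation a square along a curve also come from [B]. The three long parts of Benoist's proof are replaced as follows.

1. **The integral lift** (Lemma 1). We construct it on the affine complement of the branch curve, with twisted coefficients. It is then anti-invariant, so it extends automatically. This replaces the weak Lefschetz, ramification and push-forward arguments of [B, §§3.2–4.3]. Theorem A now needs no control of the real locus of the cover, which was the purpose of [B, §6.1].
2. **The infinitesimal condition** (Proposition 3). We write down a cover that splits over many fibres of a pencil, and verify the condition by Stokes' formula and a count of zeros. This replaces [B, §5]. No variations of Hodge structure or Kodaira–Spencer maps are needed.
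3. **The obstruction in Theorem B.** It follows in a few lines from the connectedness of $\mathrm{GL}_m(\mathbb H)$. This replaces [B, §7].

No result of [B] is used.

## 2. Standard facts

Let $G=\operatorname{Gal}(\mathbb C/\mathbb R)=\{1,\sigma\}$, acting on $\mathbb Z(1)=2\pi i\mathbb Z$ by conjugation. For a real variety $X$, write $H^i_G(X,-)$ for the equivariant cohomology of $X(\mathbb C)$.

**(F1)** Period equals index over the function field of a complex surface [dJ]. Hence $\operatorname{ind}\alpha$ divides $2\operatorname{per}\alpha$ over the function field $K$ of a real surface, and $\operatorname{ind}\alpha=\operatorname{per}\alpha$ if the period is odd or if $\sqrt{-1}\in K$.

**(F2)** One has $H^2_{\text{ét}}(X,\mathbb Z/2)=H^2_G(X,\mathbb Z/2)$ [Sch, Corollary 15.3.1]. The Kummer sequence reads
$$\operatorname{Pic}X\to H^2_G(X,\mathbb Z/2)\to\operatorname{Br}(X)[2]\to0,$$
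where the first map is the reduction of $c_1:\operatorname{Pic}X\to H^2_G(X,\mathbb Z(1))$.

Let $w$ generate $H^1(G,\mathbb Z/2)$. By the Künneth formula, a class $\xi\in H^2_G(X,\mathbb Z/2)$ restricts to $X(\mathbb R)$ as
$$\xi_0w^2+\xi_1w+\xi_2,\qquad \xi_i\in H^i(X(\mathbb R),\mathbb Z/2).$$
Here $\xi_0(x)$ is the value at $x$ of the Brauer class of $\xi$.

**(F3)** (Krasnov's real Lefschetz $(1,1)$ theorem; see [BW, Proposition 2.8].) If $X$ is smooth and projective, a class in $H^2_G(X,\mathbb Z(1))$ whose image in $H^2(X(\mathbb C),\mathbb C)$ has type $(1,1)$ lies in $c_1(\operatorname{Pic}X)$.

**(F4)** (Andreotti–Frankel; see [M, Theorem 7.2].) A smooth affine complex surface has the homotopy type of a CW complex of dimension at most $2$.

## 3. Double covers and their periods

In §§3–5, $S$ is a smooth projective geometrically connected real surface. We fix a reduced curve $B\subset S$ with only nodes as singularities, possibly empty, and an equation $r$ of $B$. Line bundles are written additively. Sections are real unless stated otherwise.

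Let $L$ be an ample line bundle. Call $s\in H^0(2L)$ *admissible* if $s=rg$, where $\{g=0\}$ is smooth and meets $B$ transversally at smooth points of $B$. For $u$ in a small ball $N$ around $0$ in $H^0(2L-2B)$, the section
$$s_u=s+r^2u=r(g+ru)$$
is again admissible. The nodes of the curve $\{s_u=0\}$ do not depend on $u$.

Let $p:X\to S$ be the total space of $L$, blown up at these nodes, viewed as points of the zero section. Let $y$ be the tautological section of $p^*L$. Let $T_u\subset X$ be the strict transform of $\{y^2=s_u\}$, with its involution $\iota:y\mapsto-y$. Put
$$U_u=\{s_u\ne0\}\subset S\setminus B,\qquad V_u=\{y\neq0\}\subset T_u,\qquad \Gamma_u=T_u\setminus V_u.$$
Then $U_u$ is affine, and $V_u\to U_u$ is a connected étale double cover. We omit the index when $u=0$.

Near a point of the branch curve, choose holomorphic coordinates, depending smoothly on $u$, in which $s_u=z_1$ or $s_u=z_1z_2$.

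- In the first case, $(y,z_2)$ are coordinates on $T_u$, and $dz_1\wedge dz_2/y=2\,dy\wedge dz_2$.
- In the second case, $T_u$ is covered by the chart $(z_1,\zeta)$, with $y=z_1\zeta$ and $z_2=z_1\zeta^2$, and by the symmetric chart. Here $dz_1\wedge dz_2/y=2\,dz_1\wedge d\zeta$.

These charts give three facts.

**(a)** The $T_u$ are smooth projective surfaces, and the $\Gamma_u$ form a relative normal crossings divisor. Apply Ehresmann's argument with vector fields tangent to this divisor and averaged over $G$. It gives $G$-equivariant diffeomorphisms $\varphi_u:T(\mathbb C)\to T_u(\mathbb C)$, smooth in $u$, with $\varphi_0=\mathrm{id}$. They carry $V$ to $V_u$, and the exceptional curve over each node to the exceptional curve over the same node.

**(b)** On each component of the smooth locus $\Gamma^\circ$ of $\Gamma$, the involution $\iota$ is either the identity or the map $\zeta\mapsto-\zeta$ of $\mathbb C^*$. So $\iota$ acts trivially on $H^1(\Gamma^\circ(\mathbb C),\mathbb Z)$.

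**(c)** For $\omega\in\Omega:=H^0(K_S+L)$, the meromorphic $2$-form $\eta_\omega=p^*\omega/y$ on $X$ restricts to a holomorphic form on $T_u$, depending smoothly on $u$. Since $K_{T_u}=p^*(K_S+L)$ and $p_*\mathcal O_{T_u}=\mathcal O_S\oplus\mathcal O_S(-L)$, these forms and the pull-backs of holomorphic $2$-forms on $S$ span all holomorphic $2$-forms on $T_u$.

For $\gamma\in H^2_G(T,\mathbb Z(1))$, define the smooth map
$$P_\gamma:N\to\Omega^*,\qquad P_\gamma(u)(\omega)=\int_{T(\mathbb C)}\gamma\wedge\varphi_u^*\eta_\omega .$$
The integral is real, because $\sigma$ preserves the orientation and $\sigma^*$ sends each factor to its complex conjugate.

If $C\subset T$ is a curve defined over $\mathbb R$, with class $[C]=c_1(\mathcal O_T(C))$, then $P_{[C]}(0)=0$. Call an admissible section $s$ *good* if $P_{[C]}$ is a submersion at $0$ for some such $C$.

## 4. Splitting a class of period two

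Let $\mathcal L$ be the kernel of the trace $p_*\mathbb Z(1)\to\mathbb Z(1)$ of the cover $V\to U$. It is an equivariant local system of rank one on $U(\mathbb C)$, with $\mathcal L/2=\mathbb Z/2$. For $\xi\in H^2_G(S\setminus B,\mathbb Z/2)$, consider the condition

$$\xi|_{U(\mathbb R)}\ \text{ lifts to }\ H^2_G(U(\mathbb R),\mathcal L).\tag{$*$}$$

**Lemma 1.** *If $s$ is admissible and $(*)$ holds, there is a class $\beta\in H^2_G(T,\mathbb Z(1))$ such that $\beta|_V\equiv p^*\xi \pmod 2$ and $\int\beta\wedge p^*\omega'=0$ for every holomorphic $2$-form $\omega'$ on $S$.*

*Proof.* We first show that the restriction map
$$H^3_G(U,\mathcal L)\to H^3_G(U(\mathbb R),\mathcal L)\tag{1}$$
is injective. For any equivariant local system $\mathcal M$, the sequence $0\to\mathbb Z(1)\to\mathbb Z[G]\to\mathbb Z\to0$ gives an exact sequence
$$H^i(U(\mathbb C),\mathcal M)\to H^i_G(U,\mathcal M)\to H^{i+1}_G(U,\mathcal M(1)).$$
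The first group vanishes for $i\ge3$ by (F4). Applying this twice embeds $H^3_G(U,\mathcal L)$ in $H^5_G(U,\mathcal L)$, compatibly with restriction to $U(\mathbb R)$. In degree $5$, that restriction is injective. Indeed, $G$ acts freely off $U(\mathbb R)$, so the relative groups are sheaf cohomology groups of the $4$-dimensional space $U(\mathbb C)/G$. Thus (1) is injective.

The obstruction to lifting $\xi|_U$ through $0\to\mathcal L\xrightarrow{2}\mathcal L\to\mathbb Z/2\to0$ lies in the kernel of (1), by $(*)$. So a lift exists. Let $\beta'$ be its image in
$$H^2_G(U,p_*\mathbb Z(1))=H^2_G(V,\mathbb Z(1)).$$
Local sections of $\mathcal L$ have the form $(a,-a)$. Hence $\iota^*\beta'=-\beta'$ and $\beta'\equiv p^*\xi\pmod2$.

Removing the finitely many nodes of $\Gamma$ from $T$ does not change $H^2_G$. We therefore have a Gysin sequence
$$H^2_G(T,\mathbb Z(1))\to H^2_G(V,\mathbb Z(1))\to H^1_G(\Gamma^\circ,\mathbb Z),$$
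compatible with $\iota$. The last group embeds in $H^1(\Gamma^\circ(\mathbb C),\mathbb Z)$, because $H^1(G,-)$ vanishes on permutation modules. It is thus torsion-free, and $\iota$ acts trivially on it by (b). The anti-invariant class $\beta'$ must map to zero, so it extends to a class $\beta$ on $T$.

Finally, $\beta+\iota^*\beta$ vanishes on $V$. Its image in $H^2(T(\mathbb C),\mathbb C)$ is therefore a combination of classes of components of $\Gamma$, and
$$2\int\beta\wedge p^*\omega'=\int(\beta+\iota^*\beta)\wedge p^*\omega'=0.\qquad\blacksquare$$

**Proposition 2.** *If $s$ is good and $(*)$ holds, there are arbitrarily small $u$ such that the Brauer class of $\xi$ vanishes on $V_u$.*

*Proof.* Take $C$ as in the definition of a good section, and $\beta$ as in Lemma 1. By the implicit function theorem, the equation
$$P_{[C]}(u)+\varepsilon P_\beta(u)=0$$
has a solution $u$ for all small $\varepsilon$, tending to $0$ with $\varepsilon$. Take $\varepsilon=1/(2k)$ with $k$ a large integer, and put $\gamma=\beta+2k[C]$. Then $P_\gamma(u)=0$.

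Transport $\gamma$ by $\varphi_u$ to a class $\gamma_u\in H^2_G(T_u,\mathbb Z(1))$. It is orthogonal to every $\eta_\omega$. It is also orthogonal to every $p^*\omega'$, since this holds for $\gamma$ and $p\circ\varphi_u$ is homotopic to $p$. By (c), the $(0,2)$-part of $\gamma_u$ vanishes, and by conjugation so does its $(2,0)$-part. By (F3), $\gamma_u$ is the class of a line bundle on $T_u$.

The maps $p$ and $p\circ\varphi_u$ from $V(\mathbb C)$ to $(S\setminus B)(\mathbb C)$ are equivariantly homotopic. Hence $\gamma_u|_{V_u}\equiv p^*\xi\pmod2$, and the Kummer sequence concludes. ∎

## 5. Good sections exist

A section of $2L$ has a well-defined sign at each real point.

**Proposition 3.** *Suppose there is a surjective morphism $f:S\to\mathbb P^1$. Then there are an ample $L$ and a good section $s\in H^0(2L)$.*

*If $B=\varnothing$ and $\Sigma_+,\Sigma_-\subset S(\mathbb R)$ are disjoint compact sets, we can also arrange that $L\in2\operatorname{Pic}S$, that $s>0$ on $\Sigma_+$, and that $s<0$ on $\Sigma_-$.*

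*Proof.* **Step 1: the section.** Let $F$ be the class of the fibres $F_t$ of $f$. Let $A$ be a large multiple of a very ample class, so that $B+2A$ is very ample and
$$A\cdot F>(K_S+B)\cdot F,\qquad H^1(2A)=H^1(4A-F)=H^2(2A-F)=0.\tag{2}$$
Choose $a_1,a_2,a_3\in H^0(A)$ defining distinct smooth geometrically irreducible curves $A_1,A_2,A_3$ not contained in $B$. Choose a positive even integer
$$m>(K_S+B+2A)\cdot A.\tag{3}$$

All but finitely many fibres $F_t$ are smooth and meet $B+A_1+A_2+A_3$ transversally at smooth points. Choose positive definite real binary forms $c_1,c_2,c_3$ of degree $2m$ whose product $c$ has $6m$ distinct roots, each with such a fibre. View these forms as sections on $S$. Put
$$L=B+2A+3mF,$$
$$e=c_2^2c_3\,(a_2a_3)^2+c_3^2c_1\,(a_3a_1)^2+c_1^2c_2\,(a_1a_2)^2,$$
$$s=r\,(re+ch),\qquad h\in H^0(B+4A).$$

The bundle $L$ is ample, and $s$ is admissible for general $h$. Away from the finite base locus $\{c=re=0\}$, this is Bertini's theorem. At a base point $x$, the differential of $re+ch$ is $d(re)+h(x)\,dc$. The form $dc$ is nonzero at $x$, and nonzero along $B$ if $x\in B$. So a general value of $h(x)$ works.

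For the sign conditions, the Stone–Weierstrass theorem shows that, once $A$ is large enough, some $h_0\in H^0(4A)$ is positive on $\Sigma_+$ and negative on $\Sigma_-$. Take $h$ general and close to a large positive multiple of $h_0$. Since $c>0$ on $S(\mathbb R)$, the section $s=e+ch$ has the required signs. Also $L=2A+3mF$ is divisible by $2$.

**Step 2: the curve.** Let $t$ be a root of $c_i$, and let $\{i,j,k\}=\{1,2,3\}$. On $F_t$ we have $s=\kappa_t^2(ra_ja_k)^2$ for a nonzero constant $\kappa_t$. The equation $y=\kappa_t\,ra_ja_k$ therefore lifts $F_t$ isomorphically to a curve in $T_{\mathbb C}$. Choose conjugate lifts for conjugate roots. Their union is a smooth curve $C\subset T$ defined over $\mathbb R$.

The zeros of $y|_C$ are simple. They lie over the points of $B\cap\{c=0\}$, which are nodes of $\{s=0\}$, and over the points of
$$Z=\bigcup_{i\ne j}A_i\cap\{c_j=0\}\subset (S\setminus B)(\mathbb C).$$

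**Step 3: the derivative.** Trivialize the line bundles at the points of $Z$. We claim that there are nonzero constants $\mu_x$, independent of $u$ and $\omega$, such that
$$\frac{d}{d\tau}\Big|_{\tau=0}\int_{C(\mathbb C)}\varphi_{\tau u}^*\eta_\omega=\sum_{x\in Z}\mu_x\,u(x)\,\omega(x).\tag{4}$$
Up to a fixed nonzero factor, the left side is $dP_{[C]}(0)(u)$ evaluated at $\omega$.

Let $v=\frac d{d\tau}\big|_{0}\varphi_{\tau u}$, a smooth field of tangent vectors to $X$ along $T$. Where $y\ne0$, Cartan's formula shows that the derivative of the integrand is the restriction to $C$ of
$$d(i_v\eta_\omega)+i_v\,d\eta_\omega .$$
The second term has type $(2,0)$, so it vanishes on $C$. In a local coordinate $z$ on $C$,
$$i_v\eta_\omega|_C=\omega(p_*v,p_*\partial_z)\,\frac{dz}{y},$$
with smooth numerator. Remove small discs around the zeros of $y|_C$, apply Stokes' formula, and shrink the discs. The left side of (4) becomes
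$$-2\pi i\sum_{x\in C,\ y(x)=0}\frac{\omega(p_*v,p_*\partial_z)}{\partial y/\partial z}(x).$$

If $x$ lies over $B$, then $\varphi_{\tau u}(x)$ stays over a fixed node by (a). So $p_*v=0$ at $x$, and $x$ contributes nothing.

If $x$ lies over $Z$, differentiate $y^2=s+\tau r^2u$ along the path $\varphi_{\tau u}(x)$. Since $y(x)=0$, we get
$$ds(p_*v)=-r(x)^2u(x).$$
At this point $ds$ is nonzero, and it kills $p_*\partial_z$ because $s=y^2$ on $C$. Thus $p_*v$, taken modulo $p_*\partial_z$, is $u(x)$ times a fixed nonzero vector. This proves (4).

**Step 4: surjectivity.** Suppose $\omega\in\Omega$ makes (4) vanish for every real $u$. We must show that $\omega=0$. By linearity, the right side of (4) also vanishes for every complex section $u$ of $2L-2B=4A+6mF$.

Fix $x\in Z$, lying on $F_t$. The set $Z_t=Z\cap F_t$ is the transverse intersection of $F_t$ with a curve in $|2A|$. The Koszul sequence
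$$0\to\mathcal O(2A-F)\to\mathcal O(2A)\oplus\mathcal O(4A-F)\to\mathcal I_{Z_t}(4A)\to0$$
and (2) give $H^1(\mathcal I_{Z_t}(4A))=0$. So some complex section of $4A$ vanishes on $Z_t\setminus\{x\}$ but not at $x$. Multiply it by a binary form of degree $6m$ that vanishes at the other roots of $c$ but not at $t$. The product $u$ vanishes on $Z\setminus\{x\}$ but not at $x$. Hence $\omega(x)=0$.

Thus $\omega$ vanishes on $Z$, which has $4m(A\cdot F)$ points on each $A_i$. But by (3),
$$(K_S+L)\cdot A_i=(K_S+B+2A)\cdot A+3m(A\cdot F)<4m(A\cdot F).$$
So $\omega$ vanishes on each $A_i$, and $\omega/(a_1a_2a_3)$ is a section of $K_S+B-A+3mF$. By (2), this class has negative intersection with the nef class $F$. Therefore $\omega=0$, and $s$ is good. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

We use induction on $n=\operatorname{per}\alpha$. By (F1), we may assume that $n$ is even and that $W$ is geometrically connected. Lift $\frac n2\alpha$ to $\xi\in H^2_G(W,\mathbb Z/2)$.

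Shrink $W$ so that it is finite étale over the complement of a curve in $\mathbb A^2$. After adding finitely many vertical lines to this curve, every component of its complement in $\mathbb R^2$ is an open cell, by cylindrical decomposition. Every component of $W(\mathbb R)$ covers such a cell, so it is contractible. Thus $\xi_1=\xi_2=0$. The hypothesis gives $\xi_0=0$. Hence $\xi|_{W(\mathbb R)}=0$.

By resolution of singularities, choose a smooth projective model $S$, a surjection $S\to\mathbb P^1$, and a nodal curve $B\subset S$ such that $S\setminus B$ is an open subset of $W$. Proposition 3 gives a good section. Condition $(*)$ holds because $\xi|_{U(\mathbb R)}=0$. By Proposition 2, the class $\frac n2\alpha$ vanishes on some $V_u$.

The pull-back of $\alpha$ to $V_u$ has period dividing $n/2$ and vanishes at all real points. By induction, its index divides $n/2$. Since $[\mathbb R(V_u):\mathbb R(W)]=2$, the index of $\alpha$ divides $n$, and so equals $n$. ∎

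### Proof of Theorem B

By (F1), the index is $n$ or $2n$, and we may assume that $n$ is even and that $S$ is geometrically connected. We show that the index is $n$ if and only if the stated lift exists.

**Sufficiency.** Let $\xi$ lift $\frac n2\alpha$, with $\xi_1|_\Theta=0$. This hypothesis survives blowing up, so we may assume that $S$ maps onto $\mathbb P^1$.

In each component of $S(\mathbb R)\setminus\Theta$, choose an open disc and a point in it. Let $\Sigma_-$ consist of $\Theta$ and these points. Let $\Sigma_+$ be the complement in $S(\mathbb R)$ of $\Theta$ and the discs. Take $s$ from Proposition 3, with $B=\varnothing$.

Since $L$ is a square, it defines a trivial real line bundle on $S(\mathbb R)$. Over a component $Y$ of $U(\mathbb R)$, the cover therefore has two sections $y=\pm\sqrt s$. Conjugation exchanges them if $s<0$ and fixes them if $s>0$. We check $(*)$ on $Y$.

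- Suppose $s<0$ on $Y$, so that $\mathcal L|_Y=\mathbb Z$. Then $Y$ lies in $\Theta$ or in a disc, so $\xi|_Y=\xi_0w^2+\xi_2$. The class $w^2$ lifts to $H^2(G,\mathbb Z)$. The class $\xi_2$ lifts to $H^2(Y,\mathbb Z)$ because $H^3(Y,\mathbb Z)=0$.
- Suppose $s>0$ on $Y$, so that $\mathcal L|_Y=\mathbb Z(1)$. Then $Y$ misses $\Theta$, so $\xi_0=0$ on $Y$. Also $Y$ is a noncompact connected surface, hence homotopy equivalent to a graph. So $\xi|_Y=\xi_1w$, where $\xi_1$ lifts to $H^1(Y,\mathbb Z)$ and $w$ lifts to $H^1(G,\mathbb Z(1))$.

By Proposition 2, $\frac n2\alpha$ vanishes on some $V_u$, with $u$ so small that $s_u<0$ on the compact set $\Theta$. No real point of $V_u$ lies over $\Theta$, so Theorem A applies to the pull-back of $\alpha$. That pull-back has index dividing $n/2$. Hence $\operatorname{ind}\alpha=n$.

**Necessity.** Suppose $\operatorname{ind}\alpha=n$. Then $\alpha$ is the class of an Azumaya algebra $\mathcal A$ of degree $n$ on $S$, a classical fact going back to Auslander and Goldman. To recall why, represent $\alpha$ by some Azumaya algebra $\mathcal B$ [Gr, Corollaire 2.2], and intersect $\mathcal B$ with a minimal right ideal of its generic fibre. The resulting module $\mathcal E$ is reflexive, hence locally free on the smooth surface $S$. Take $\mathcal A=\mathcal End_{\mathcal B}(\mathcal E)$.

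Let $\xi$ be the image of $\mathcal A$ under
$$H^1_{\text{ét}}(S,\mathrm{PGL}_n)\to H^2_{\text{ét}}(S,\mu_n)\xrightarrow{\,z\mapsto z^{n/2}\,}H^2_{\text{ét}}(S,\mu_2).$$
It is a lift of $\frac n2\alpha$.

Let $\mathbb H$ be Hamilton's quaternions, and let $I\to S$ be the torsor of algebra isomorphisms $M_{n/2}(\mathbb H)\otimes\mathcal O_S\to\mathcal A$. On $I$, the algebra $\mathcal A$ is constant, so the pull-back of $\xi$ comes from $\operatorname{Spec}\mathbb R$. Therefore $\xi_1$ pulls back to zero on $I(\mathbb R)$.

The image of $I(\mathbb R)\to S(\mathbb R)$ is $\Theta$. By the Skolem–Noether theorem, $I(\mathbb R)\to\Theta$ is a principal bundle under $\mathrm{GL}_{n/2}(\mathbb H)/\mathbb R^\times$. This group is connected, so every loop in $\Theta$ lifts to a loop in $I(\mathbb R)$. Hence $\xi_1|_\Theta=0$. ∎
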